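\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{claim}{Claim}[lemma]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}
\DeclareMathOperator{\MP}{mp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\problembox}[3]{\par\medskip\noindent\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule}\textsc{#1} problem
\begin{itemize}[leftmargin=1.5em,nosep]\item\textbf{Input:} #2\item\textbf{Question:} #3\end{itemize}\end{minipage}}\par\medskip}

\title{The approximability of Multipacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

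\begin{document}
\maketitle

\begin{abstract}
A multipacking of a graph is a set of vertices that meets every ball of radius $r\ge1$ in at most $r$ vertices. Finding a largest one is known to be NP-hard and W[2]-hard, and the best known approximation ratio is $2$. We prove that this ratio is optimal unless $\mathrm{FPT}=\mathrm{W[1]}$: for every $\eps>0$, approximation within $2-\eps$ is W[1]-hard, even for bipartite, for claw-free and for regular graphs. In contrast, we find a multipacking of at least $1-\eps$ times the optimum size in time $n^{O_\eps(\log n)}$ in every graph. So no constant-factor gap is NP-hard unless NP has quasi-polynomial algorithms. For chordal graphs, graphs of bounded hyperbolicity, and graphs with an excluded minor, we obtain polynomial-time approximation schemes.
\end{abstract}

\section{Introduction}

\subsection{Multipacking on graphs}

Let $G=(V,E)$ be a graph with distance function $d$, and let $N_r[v]=\{u\in V:d(u,v)\le r\}$. We call $M\subseteq V$ a \emph{multipacking} if no ball $N_r[v]$ with $r\ge1$ contains more than $r$ vertices of $M$. The largest size of a multipacking is the \emph{multipacking number} $\MP(G)$. The notion is due to Teshima~\cite{Tes} and to Brewster, Mynhardt, and Teshima~\cite{BMT}. It is the packing dual of broadcast domination, which asks for a cover of $V$ by balls of positive radii with the least total radius $\gamma_b(G)$.

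\problembox{Multipacking}{A graph $G$ and a positive integer $\kappa$.}{Is $\MP(G)\ge\kappa$?}

In 2006, Heggernes and Lokshtanov~\cite{HL} computed $\gamma_b(G)$ in polynomial time. The \textsc{Multipacking} problem is polynomial for strongly chordal graphs~\cite{BMY}. In 2021, Foucaud, Gras, Perez, and Sikora~\cite{FGPS} proved its hardness for digraphs. The undirected case was settled by Das, Islam, and Lokshtanov, and this is the first main theorem of Islam's thesis.

\begin{theorem}[\cite{DIL,Thesis}]\label{thm:source}
The \textsc{Multipacking} problem is NP-complete, and it is W[2]-hard with parameter $\kappa$. Both statements hold even for chordal graphs.
\end{theorem}

The same works prove both statements for bipartite and for claw-free graphs, and NP-completeness for regular graphs. Their reductions separate $\MP(G)\ge\kappa$ from $\MP(G)\le\kappa-1$, so they exclude no constant approximation ratio above $1$.

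In 2019, Beaudou, Brewster, and Foucaud~\cite{BBF} gave a $(2+o(1))$-approximation algorithm and conjectured that $\gamma_b(G)\le2\MP(G)$. In 2026, Islam proved the conjecture constructively.

\begin{theorem}[\cite{Isl}]\label{thm:two}
A multipacking of size at least $\gamma_b(G)/2\ge\MP(G)/2$ can be found in linear time.
\end{theorem}

Hypercubes show that a comparison with $\gamma_b(G)$ cannot give a better ratio~\cite{RSSS}, but this does not limit other algorithms. The ratio $\frac32+o(1)$ is known for chordal graphs and graphs of bounded hyperbolicity~\cite{DFIM}, and for cactus graphs~\cite{DI}. The thesis~\cite[Chapter~2]{Thesis} asks whether the problem has a polynomial-time approximation scheme (PTAS), and how hard it is to approximate.

\subsection{Contributions}

We answer both questions. First, we replace the gap of one vertex behind Theorem~\ref{thm:source} by the largest constant-factor gaps that Theorem~\ref{thm:two} permits. Throughout the paper, $0<\eps<1$.

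\begin{restatable}{theorem}{thmhard}\label{thm:hard}
For every fixed $\eps$, it is W[1]-hard, with parameter $\kappa$, to distinguish connected graphs with $\MP(G)\ge\kappa$ from those with $\MP(G)<\kappa/(2-\eps)$. Hence there is no polynomial-time $(2-\eps)$-approximation algorithm for multipacking unless $\mathrm{FPT}=\mathrm{W[1]}$.
\end{restatable}

\begin{restatable}{theorem}{thmsub}\label{thm:sub}
Theorem~\ref{thm:hard} holds for bipartite graphs, for claw-free graphs, and for regular graphs.
\end{restatable}

One would like to assume only $\mathrm P\ne\mathrm{NP}$ here. Our next result explains why this should not be expected. The \emph{ball dimension} of $G$ is the largest size of a set $S\subseteq V$ such that, for some $r$, every subset of $S$ equals $S\cap N_r[v]$ for some $v$. There are at most $n=|V|$ balls of each radius, so the ball dimension is at most $\log_2n$. All our algorithms are deterministic.

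\begin{restatable}{theorem}{thmscheme}\label{thm:scheme}
Given a graph $G$ and an integer $D\ge1$ that bounds its ball dimension, a multipacking of size at least $(1-\eps)\MP(G)$ can be found in time $n^{O_\eps(D)}$. In particular, time $n^{O_\eps(\log n)}$ suffices for every graph.
\end{restatable}

Thus approximation within a constant factor greater than $1$ is not NP-hard unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. If $\mathrm{FPT}\ne\mathrm{W[1]}$, then the approximation threshold is exactly $2$ in polynomial time, while it is $1$ in quasi-polynomial time.

Finally, we improve the ratio $\frac32+o(1)$ of \cite{DFIM,DI} to every constant greater than $1$.

\begin{restatable}{theorem}{thmhyp}\label{thm:hyp}
In a $\delta$-hyperbolic graph $G$, a multipacking of size at least $(1-\eps)\MP(G)$ can be found in time $n^{O_\eps(\delta+1)}$. In particular, there is a PTAS for chordal graphs.
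\end{restatable}

\begin{restatable}{theorem}{thmminor}\label{thm:minor}
Fix $t$. In a $K_t$-minor-free graph $G$, a multipacking of size at least $(1-\eps)\MP(G)$ can be found in time $f(\eps)n^{O(1)}$, where $f$ is computable and the exponent does not depend on $\eps$. This covers planar graphs and cactus graphs.
\end{restatable}

For chordal graphs, the running time of Theorem~\ref{thm:minor} is impossible unless $\mathrm{FPT}=\mathrm{W[2]}$, since the choice $\eps=1/(2\kappa)$ would solve the problem of Theorem~\ref{thm:source}.

\subsection{Overview}

Section~\ref{sec:prelim} collects the tools that we use. We prove Theorem~\ref{thm:hard} in Section~\ref{sec:hard} and Theorem~\ref{thm:sub} in Section~\ref{sec:sub}. Section~\ref{sec:structure} contains the structural lemma behind all our algorithms. We deduce Theorem~\ref{thm:scheme} from it in Section~\ref{sec:scheme}, and Theorems~\ref{thm:hyp} and~\ref{thm:minor} in Section~\ref{sec:classes}. Section~\ref{sec:conclusion} lists the remaining questions.

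\section{Preliminaries}\label{sec:prelim}

Multipackings can be computed in each component separately, so we assume that $G$ is connected and $n\ge2$. We write $[p]=\{1,\dots,p\}$ and $y(S)=\sum_{u\in S}y(u)$. A set $W$ is an \emph{$R$-multipacking} if $|W\cap N_r[v]|\le r$ for all $v$ and all integers $1\le r\le R$. A function $y:V\to[0,\infty)$ is a \emph{fractional multipacking} if $y(N_r[v])\le r$ for all $v$ and all integers $r\ge1$. Its values are then at most $1$. Bounds of this kind extend to real $r\ge1$, because $N_r[v]=N_{\lfloor r\rfloor}[v]$.

A path is \emph{isometric} if it is a shortest path between its ends. A ball of radius $r$ meets such a path within $2r+1$ consecutive vertices. Hence every third vertex of an isometric path forms a multipacking~\cite{BBF}.

A graph is \emph{$\delta$-hyperbolic} if all vertices $a,b,s,z$ satisfy
\[
d(a,b)+d(s,z)\le\max\{d(a,s)+d(b,z),\ d(b,s)+d(a,z)\}+2\delta .
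\]
Chordal graphs are $1$-hyperbolic~\cite{BKM}. We also use the following results. The first is the Sauer--Shelah lemma, stated for balls.

\begin{theorem}[\cite{Sau,She}]\label{thm:sauer}
Let $G$ have ball dimension at most $D$, where $D\ge1$. If $|S|\le s$ and $s\ge D$, then for each $r$ there are at most $(es/D)^D$ distinct sets $S\cap N_r[v]$.
\end{theorem}

\begin{theorem}[\cite{BT,CEV}]\label{thm:vc}
A $K_t$-minor-free graph has ball dimension at most $t-1$.
\end{theorem}

\begin{theorem}[\cite{FG}]\label{thm:fo}
Fix $t$. A first-order sentence $\psi$ can be evaluated on a $K_t$-minor-free graph with a distinguished vertex set in time $g(|\psi|)n^{O(1)}$, where $g$ is computable.
\end{theorem}

\section{Hardness of approximating the \textsc{Multipacking} problem}\label{sec:hard}

We reduce from the following problem, which is W[1]-complete with parameter $k$~\cite{Cyg}.

\problembox{Clique}{A graph $\Gamma$ and an integer $k\ge3$.}{Does $\Gamma$ have $k$ pairwise adjacent vertices?}

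The first step builds a set system. Codes are an established tool for creating parameterized gaps~\cite{KLM,LZ}. Our soundness argument concerns short lists of candidate solutions, as does the Baby PIH theorem~\cite{GRS}. Indexing sets by small unsatisfiable instances also appears in~\cite{GR}. We need a gap in the \emph{fraction} of a solution that one set can contain, and we prove it directly.

\begin{lemma}\label{lem:sets}
Fix an integer $h\ge2$. Given an instance $(\Gamma,k)$ with $n$ vertices and an integer $K\ge\max\{k,h\}$, we can construct in time $(2^Kn)^{O_h(1)}$ a set $U$ and a family $\mathcal F$ of subsets of $U$, containing all singletons, with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item If $\Gamma$ has a $k$-clique, then some $S\subseteq U$ of size $K$ has $|S\cap F|\le K/h$ for all $F\in\mathcal F$.
\item Otherwise, every $X\subseteq U$ of size at most $K$ is contained in a member of $\mathcal F$.
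\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\lceil(2n^{1/K})^{2h^2}\rceil$, so that $q^K=(2^Kn)^{O_h(1)}$. At most $2^Kq^{K-K/(2h^2)}\le q^K/n$ words of $[q]^K$ agree with a given word in more than $K/(2h^2)$ positions. So we can greedily choose words $C(v)\in[q]^K$, for $v\in V(\Gamma)$, any two of which agree in at most $K/(2h^2)$ positions.

For $I\subseteq[k]$, an \emph{$I$-clique} is a tuple $a=(a_i)_{i\in I}$ of vertices of $\Gamma$ with $a_ia_j\in E(\Gamma)$ whenever $i\ne j$. Its encoding is
\[
S_a=\{(p,(C(a_i)_p)_{i\in I}):p\in[K]\}\subseteq[K]\times[q]^I .
\]
The set system is defined as follows.
\begin{enumerate}[label=(\roman*)]
\item Let $U=[K]\times[q]^k$. We call $p$ the \emph{position} of $(p,x)\in U$, and we put $\pi_I(p,x)=(p,x|_I)$.
\item Consider each $I\subseteq[k]$ with $|I|\le16h^2$ and each $Y\subseteq[K]\times[q]^I$ with $|Y|\le K$. Put $\pi_I^{-1}(Y)$ in $\mathcal F$ if $|S_a\cap Y|\le K/h$ for every $I$-clique $a$.
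\item Add all singletons to $\mathcal F$.
\end{enumerate}
There are at most $2^K$ choices of $I$. For each of them there are at most $(eq^{|I|})^K$ choices of $Y$ and at most $n^{|I|}$ choices of $a$. This gives the running time.

If $a$ is a $[k]$-clique, take $S=S_a$. The map $\pi_I$ is a bijection from $S$ to $S_{a|_I}$, so (a) follows from (ii) and $K\ge h$.

Now suppose that $\Gamma$ has no $k$-clique, and let $|X|\le K$. For an $I$-clique $a$, put $X(a)=X\cap\pi_I^{-1}(S_a)$. Call $a$ \emph{heavy} if more than $K/h$ distinct positions occur in $X(a)$, that is, if $|S_a\cap\pi_I(X)|>K/h$. Every restriction of a heavy clique is heavy. It suffices to find $I$ with $|I|\le16h^2$ and with no heavy $I$-clique, because then $\pi_I^{-1}(\pi_I(X))\in\mathcal F$.

\begin{claim}\label{cl:few}
For each $I$, there are fewer than $2h$ heavy $I$-cliques.
\end{claim}
\begin{claimproof}
Suppose that there are $2h$ of them. For each such $a$, select more than $K/h$ elements of $X(a)$ with distinct positions. If $a_i\ne a'_i$, then an element selected for both $a$ and $a'$ has a position at which $C(a_i)$ and $C(a'_i)$ agree. So two selections share at most $K/(2h^2)$ elements. This gives $|X|>2K-\binom{2h}2K/(2h^2)>K$, a contradiction.
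\end{claimproof}

\begin{claim}\label{cl:drop}
For each heavy $I$-clique $a$ there are $i,j\in[k]$ such that, whenever $I'\supseteq I\cup\{i,j\}$, every $I'$-clique $a'$ extending $a$ has $|X(a')|<|X(a)|-K/(4h)$.
\end{claim}
\begin{claimproof}
For $i\in[k]$ and $v\in V(\Gamma)$, let $A(i,v)=\{(p,x)\in X(a):x_i\ne C(v)_p\}$. If $v\ne v'$, then $A(i,v)\cup A(i,v')$ contains each element of $X(a)$ at whose position $C(v)$ and $C(v')$ differ. This union therefore has more than $K/h-K/(2h^2)\ge K/(2h)$ elements. So for each $i$ there is a vertex $b_i$ such that $|A(i,v)|>K/(4h)$ for all $v\ne b_i$.

Since $\Gamma$ has no $k$-clique, there are $i\ne j$ with $b_ib_j\notin E(\Gamma)$. Any $a'$ as in the statement has $a'_i\ne b_i$ or $a'_j\ne b_j$. The claim follows, because $X(a')\subseteq X(a)\setminus(A(i,a'_i)\cup A(j,a'_j))$.
\end{claimproof}

Start with $I_0=\emptyset$. Obtain $I_{s+1}$ from $I_s$ by adding the two indices of Claim~\ref{cl:drop} for each heavy $I_s$-clique. Claim~\ref{cl:few} gives $|I_s|\le4hs$. By induction, a heavy $I_s$-clique $a$ has $|X(a)|\le K-sK/(4h)$. Hence no $I_{4h}$-clique is heavy, which proves (b).
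\end{proof}

The second step turns the set system into a graph. Fix an integer $t\ge4$, and apply Lemma~\ref{lem:sets} with $h=2t$ and $K=4tk$. Note that $K/h=2k$.
\begin{enumerate}[label=(\roman*)]
\item Let $H$ have vertex set $U\cup\mathcal F$. Make $\mathcal F$ a clique and $U$ an independent set, and join $u\in U$ to $F\in\mathcal F$ when $u\in F$. Then $H$ is connected. Up to complementing the sets, this is the graph of~\cite{DIL,Thesis} without its pendant paths.
\item Let $Q$ be the $t$-th Cartesian power of $H$. Its vertex set is $V(H)^t$, and $d_Q(z,z')=\sum_{i=1}^td_H(z_i,z'_i)$.
\end{enumerate}
We call a graph $G$ a \emph{model} of $Q$ if there is a map $\varphi:V(Q)\to V(G)$ such that every vertex of $G$ is within distance $2k$ of the image of $\varphi$, and
\[
\bigl|d_G(\varphi(z),\varphi(z'))-2k\,d_Q(z,z')\bigr|\le1\qquad\text{for all }z,z'\in V(Q).
\]

\begin{lemma}\label{lem:model}
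Let $G$ be a model of $Q$. If $\Gamma$ has a $k$-clique, then $\MP(G)\ge(4t-3)k$. Otherwise, $\MP(G)\le(2t+3)k$.
\end{lemma}

\begin{proof}
\textsf{(Completeness)} Take $S$ from Lemma~\ref{lem:sets}(a), and let $S'\subseteq S$ have size $(4t-3)k$. Write $\bar u=(u,\dots,u)$ and let $M=\{\varphi(\bar u):u\in S'\}$. Distinct $u,u'\in U$ have $d_Q(\bar u,\bar u')\ge2t$, so their images are at distance at least $4tk-1$. Thus $|M|=(4t-3)k$, and a ball of radius $r<2tk$ contains at most one vertex of $M$. Radii $r\ge|M|$ impose no condition.

Let $2tk\le r<(4t-3)k$ and $v\in V(G)$. Choose $z$ with $d_G(v,\varphi(z))\le2k$. If $\varphi(\bar u)\in N_r[v]$, then $2k\,d_Q(\bar u,z)\le r+2k+1<4tk$. Hence $d_H(u,z_i)\le1$ for some $i\in[t]$. Each closed neighborhood in $H$ contains at most $2k$ elements of $S$. Therefore $|M\cap N_r[v]|\le2tk\le r$, and $M$ is a multipacking.

\textsf{(Soundness)} Suppose that $\Gamma$ has no $k$-clique, and let $M\subseteq V(G)$ have size $(2t+3)k+1\le K$. For each $x\in M$, choose $z^x$ with $d_G(x,\varphi(z^x))\le2k$. By Lemma~\ref{lem:sets}(b), for each $i\in[t]$ some $F_i\in\mathcal F$ contains $\{z^x_i:x\in M\}\cap U$. Since $\mathcal F$ is a clique, $d_H(z_i^x,F_i)\le1$ for all $x\in M$. So all of $M$ lies within distance $2k+2tk+1\le(2t+3)k$ of $\varphi(F_1,\dots,F_t)$, and $M$ is not a multipacking.
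\end{proof}

\thmhard*

\begin{proof}
Choose $t\ge4$ with $(4t-3)/(2t+3)>2-\eps$. Obtain $G_0$ from $Q$ by replacing each edge with a path of length $2k$. Distances between vertices of $Q$ are multiplied by exactly $2k$, and each vertex of $G_0$ is within distance $k$ of $V(Q)$. So $G_0$ is a model of $Q$. It is built in time $(2^k|V(\Gamma)|)^{O_t(1)}$. By Lemma~\ref{lem:model}, this is an FPT reduction to the gap problem with $\kappa=(4t-3)k$. On $G_0$, a $(2-\eps)$-approximation algorithm returns at least $\kappa/(2-\eps)$ vertices exactly when $\Gamma$ has a $k$-clique.
\end{proof}

\section{Hardness results on some subclasses}\label{sec:sub}

\thmsub*

\begin{proof}
By Lemma~\ref{lem:model}, it suffices to turn $G_0$, in polynomial time, into a model of $Q$ in each class.

\smallskip\noindent\textbf{Bipartite graphs.} Every cycle of $G_0$ has length divisible by $2k$, so $G_0$ itself is bipartite.

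\smallskip\noindent\textbf{Claw-free graphs.} The line graph $L$ of $G_0$ is claw-free. Let $\varphi(z)$ be any edge incident with $z$. If $x$ is an end of $e$ and $x'$ is an end of $e'$, then $|d_L(e,e')-d_{G_0}(x,x')|\le1$. This gives the distance condition. It also puts each vertex of $L$ within distance $k+1\le2k$ of the image of $\varphi$.

\smallskip\noindent\textbf{Regular graphs.} Let $\Delta\ge3$ be the least odd integer that bounds the degrees of $G_0$. From $K_{\Delta+2}$, delete two edges $ac,bc$ and a perfect matching on the other $\Delta-1$ vertices. In this gadget, $c$ has degree $\Delta-1$ and eccentricity $2$, and all other degrees are $\Delta$. For each vertex $v$ of $G_0$, take $\Delta-\deg(v)$ new gadgets and join their vertices $c$ to $v$. The result is $\Delta$-regular, and distances in $G_0$ are unchanged. Every vertex is within distance $k+3\le2k$ of $V(Q)$.
\end{proof}

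\section{A fractional multipacking supported on an $R$-multipacking}\label{sec:structure}

Random rounding of a fractional multipacking respects large balls but may overload small ones. The next lemma removes this difficulty, since every subset of an $R$-multipacking respects all balls of radius at most $R$.

\begin{lemma}\label{lem:structure}
Given $G$ and an integer $R_0\ge1$, we can find in time $n^{O_\eps(R_0)}$ an $R_0$-multipacking $W$ and a fractional multipacking $y$, vanishing outside $W$, with $y(W)\ge(1-\eps)\MP(G)$.
\end{lemma}

We build $W$ from optimal solutions in short pieces of thin tubes around isometric paths. A vertex that lies outside the tubes at many scales has a side path nearby at each of these scales, and its weight can be spread over those paths. This alternative between flatness and extra length is in the spirit of Jones's traveling salesman theorem~\cite{Jon}, although we use no result from there.

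We first choose the paths. Let $T_0$ consist of one vertex. While $T_{i-1}\ne V$, take a vertex farthest from $T_{i-1}$, and let $P_i=(p_i(0),p_i(1),\dots,p_i(\ell_i))$ be a shortest path from $T_{i-1}$ to it. Put $T_i=T_{i-1}\cup V(P_i)$. Each vertex outside $T_0$ equals $p_i(a)$ for a unique pair $(i,a)$ with $a\ge1$. We call $a$ its \emph{height}.

\begin{observation}\label{obs:paths}
The paths $P_i$ are isometric and have the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item If $i\ne i'$, then $d(p_i(a),p_{i'}(a'))\ge\min\{a,a'\}$.
\item If $1\le w\le\ell_1$, then every vertex is within distance $w$ of some $P_i$ with $\ell_i\ge w$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i), let $i<i'$. Then $p_i(a)\in T_{i'-1}$, while $p_{i'}(a')$ has distance exactly $a'$ from $T_{i'-1}$. For (ii), note that $\ell_1\ge\ell_2\ge\cdots$. If $i$ is the last index with $\ell_i\ge w$, then every vertex is within distance $w$ of $T_i=V(P_1)\cup\dots\cup V(P_i)$.
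\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Put $m=\lceil105/\eps\rceil$ and $J=m^4$. For each \emph{scale} $j\in[J]$, let
\[
w_j=2R_0m^{3j}\qquad\text{and}\qquad R_j=m^2w_j .
\]
If $\ell_1<w_J$, then $\MP(G)\le\ell_1<w_J$. In this case, we find a maximum multipacking $W$ by exhaustive search and let $y$ be its indicator function. From now on, assume that $\ell_1\ge w_J$.

\medskip\noindent\textbf{Construction at scale $j$.}
Write $w=w_j$ and $R=R_j$. Do the following for each $P_i$ with $\ell_i\ge4R$.
\begin{enumerate}[label=(\roman*)]
\item The \emph{upper part} of $P_i$ is $\{p_i(a):3R\le a\le\ell_i\}$. Its \emph{tube} consists of the vertices within distance $w$ of it. The \emph{projection} of a vertex in the tube is the height of a nearest vertex of the upper part, with ties broken arbitrarily.
\item Split $\{3R,\dots,\ell_i\}$ into intervals, each containing between $mw$ and $2mw$ integers. The vertices of the tube that project into one interval form a \emph{cell}. Those that project to its first $10w$ integers form the \emph{margin} of the cell, and the others form its \emph{core}.
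\item For each cell $Z$, find a largest multipacking $W_Z$ of $G$ contained in the core of $Z$.
\end{enumerate}
Let $W_j$ be the union of all the sets $W_Z$ at scale $j$.

By Observation~\ref{obs:paths}(i), vertices of different tubes are at distance at least $3R-2w>2R$. In particular, the cells are disjoint. We will use the following fact several times:
\begin{equation}\label{eq:slice}
\text{the vertices of a tube that project into $[\alpha,\beta]$ lie in a ball of radius }\Bigl\lceil\tfrac{\beta-\alpha}2\Bigr\rceil+w.
\end{equation}
So a margin lies in a ball of radius $6w$. A cell lies in a ball of radius $(m+1)w$, and any two of its vertices are at distance at most $3mw=3R/m$. A core contains an isometric path on at least $(m-10)w$ vertices, and $(m-10)/3\ge m/4$. Consequently,
\begin{equation}\label{eq:capacity}
mw/4\le|W_Z|\le(m+1)w .
\end{equation}
Step (iii) therefore takes time $n^{O_\eps(R_0)}$ by exhaustive search.

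\begin{claim}\label{cl:local}
$W_j$ is an $R_j$-multipacking.
\end{claim}
\begin{claimproof}
A ball of radius $r$, where $1\le r\le R$, meets at most one tube. Let $S_1,\dots,S_g$ be its nonempty intersections with the sets $W_Z$, in order of projection. Each $W_Z$ is a multipacking, so we may assume that $g\ge2$.

Let $\alpha_l$ and $\beta_l$ be the least and greatest projections in $S_l$. By \eqref{eq:slice}, $|S_l|\le(\beta_l-\alpha_l)/2+2w$. The margins give $\alpha_{l+1}-\beta_l\ge10w$. Since the path is isometric, $\beta_g-\alpha_1\le2r+2w$. Hence
\[
\sum_{l=1}^g|S_l|\le\frac{2r+2w-10w(g-1)}2+2wg=r+6w-3wg\le r.\qedhere
\]
\end{claimproof}

For each $j$, the algorithm uses linear programming to find a fractional multipacking of maximum weight that vanishes outside $W_j$. It returns the best of these, together with its set $W_j$. It remains to show that some scale gives weight at least $(1-\eps)|M|$, where $M$ is a maximum multipacking. The rest of the proof is only an existence argument.

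\medskip\noindent\textbf{Choice of a scale.}
Call a vertex \emph{uncovered} at scale $s$ if it lies in no tube of that scale. A \emph{shelf} of scale $s$ is a set $\{p_i(a):w_s/2<a\le w_s\}$, where $\ell_i\ge w_s$. It has $w_s/2$ vertices. Shelves of different scales use different heights, so they are disjoint.

\begin{claim}\label{cl:shelf}
If $u$ is uncovered at scale $s$, then $N_{5R_s}[u]$ contains a shelf of scale $s$.
\end{claim}
\begin{claimproof}
By Observation~\ref{obs:paths}(ii), $d(u,p_i(a))\le w_s$ for some $i$ and $a$ with $\ell_i\ge w_s$. If $a\ge4R_s$, then $u$ lies in the tube of $P_i$. So $a<4R_s$, and each vertex of the shelf of $P_i$ is within distance $w_s+4R_s\le5R_s$ of $u$.
\end{claimproof}

Call $u\in M$ \emph{lost} at scale $j$ if it is uncovered at scale $j$ and at fewer than $m^3$ of the scales $s>j$. A vertex is lost at no more than $m^3$ scales. Since $J=m^4$, there is a scale $j$ at which at most $|M|/m$ vertices are lost. Fix this $j$. From now on, cells and upper parts refer to scale $j$, and $w=w_j$, $R=R_j$.

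We define a weight function $\mu$ on $V$ as follows. Each $u\in M$ that lies in a cell keeps weight $1$ at $u$. Lost vertices contribute nothing. Each remaining $u\in M$ chooses $m^3$ scales $s>j$ at which it is uncovered. For each of these, it \emph{sends} weight $m^{-3}$ to a shelf given by Claim~\ref{cl:shelf}, spread evenly over that shelf. Then
\begin{equation}\label{eq:total}
\mu(V)\ge(1-1/m)|M| .
\end{equation}
A vertex $z$ in a shelf of scale $s$ receives weight only from $M\cap N_{5R_s}[z]$. So the total weight sent to any one vertex is at most
\begin{equation}\label{eq:density}
5R_s\cdot\frac{2}{m^3w_s}=\frac{10}m .
\end{equation}
Shelves of scales $s>j$ have heights greater than $w_s/2\ge4R$, so they lie in upper parts. In particular, $\mu$ vanishes outside the cells.

\begin{claim}\label{cl:cell}
$\mu(Z)\le(1+104/m)|W_Z|$ for every cell $Z$.
\end{claim}
\begin{claimproof}
The core contains at most $|W_Z|$ vertices of $M$, and the margin contains at most $6w$. At most $2mw$ vertices of $Z$ lie in upper parts, so by \eqref{eq:density} the weight sent to $Z$ is at most $20w$. Finally, $26w\le104|W_Z|/m$ by \eqref{eq:capacity}.
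\end{claimproof}

\begin{claim}\label{cl:ball}
$\mu(N_r[v])\le(1+73/m)r$ for every $v\in V$ and every $r\ge1$.
\end{claim}
\begin{claimproof}
We may assume that $r$ is an integer. We split the weight in $N_r[v]$ according to how it arrived.

\smallskip\noindent\textbf{Case 1:} \emph{weight that was kept, or was sent at a scale $s$ with $5R_s\le r/m$.}
All of it comes from $M\cap N_{r+r/m}[v]$. Each vertex of $M$ contributes at most $1$ in total, so this weight is at most $r+r/m$.

\smallskip\noindent\textbf{Case 2:} \emph{weight sent at a scale $s$ with $w_s\ge4r$.}
It lies at heights greater than $2r$. By Observation~\ref{obs:paths}(i), all vertices of $N_r[v]$ with such heights lie on one isometric path. There are at most $2r+1\le3r$ of them, so by \eqref{eq:density} this weight is at most $30r/m$.

\smallskip\noindent\textbf{Case 3:} \emph{weight sent at any other scale $s$.}
Here $r/(5m^3)<w_s<4r$. Since $20m^3<m^6$, there are at most two such scales. At each of them the senders lie in $M\cap N_{r+5R_s}[v]$, so they send at most $(r+20m^2r)/m^3\le21r/m$.

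\smallskip
The sum of these bounds is $r+(1+30+42)r/m$.
\end{claimproof}

For each cell $Z$ and each $u\in W_Z$, put
\[
y(u)=\frac{\mu(Z)}{(1+104/m)|W_Z|},
\]
and let $y$ vanish elsewhere. Claim~\ref{cl:cell} gives $y\le1$, so Claim~\ref{cl:local} gives $y(N_r[v])\le r$ for $1\le r\le R$. If $r>R$, then every cell that meets $N_r[v]$ lies in $N_{(1+3/m)r}[v]$. By Claim~\ref{cl:ball},
\[
y(N_r[v])\le\frac{(1+73/m)(1+3/m)}{1+104/m}\,r\le r .
\]
Thus $y$ is a fractional multipacking. By \eqref{eq:total}, $y(W_j)\ge(1-105/m)|M|\ge(1-\eps)\MP(G)$.
\end{proof}

\section{An approximation scheme to find multipacking}\label{sec:scheme}

We now round the output of Lemma~\ref{lem:structure}. We remove one binary digit at a time, as in discrepancy theory~\cite{LSV} and quasi-uniform sampling~\cite{Var}, and we derandomize by conditional expectations~\cite{Rag}. By decreasing $\eps$, we assume in this section and the next that $1/\eps$ is an integer greater than $6$. We need the following standard estimate.

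\begin{lemma}\label{lem:moment}
Let $0<\eta<1$. Let $\xi(u)$, for $u\in B$, be independent random variables, each taking its values among two consecutive nonnegative integers. If $\E\xi(B)\le(1-\eta)s$, then
\[
\E(1+\eta)^{\xi(B)-s}\le e^{-\eta^2s/2}.
\]
After conditioning on the values of at most $g$ variables, the expectation is at most $2^ge^{-\eta^2s/2}$.
\end{lemma}

\begin{proof}
If $\xi(u)\in\{a,a+1\}$ has mean $a+p$, then $\E(1+\eta)^{\xi(u)}=(1+\eta)^a(1+\eta p)\le e^{\eta(a+p)}$. Multiply these bounds and use $\ln(1+\eta)\ge\eta-\eta^2/2$. Fixing one variable multiplies its factor by at most $1+\eta\le2$.
\end{proof}

\begin{lemma}\label{lem:round}
There is an integer $c=c(\eps)\ge1$ with the following property. Let $G$ have ball dimension at most $D$, let $W$ be a $cD$-multipacking, and let $y$ be a rational fractional multipacking that vanishes outside $W$. Then a multipacking of size at least $(1-4\eps)y(W)-\eps$ can be found in time polynomial in the input size and $1/\eps$.
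\end{lemma}

\begin{proof}
Choose $c$ so that $\ln(11x)\le\eps^2x/1200$ for all $x\ge c$, and $\sum_{r>c}e^{-\eps^2r/1200}\le\eps/4$. Taking $x=r/D$, we obtain
\begin{equation}\label{eq:sum}
\sum_{r>cD}(11r/D)^De^{-\eps^2r/600}\le\eps/4 .
\end{equation}
A \emph{packing of level $j$} is a function $x:V\to\{0,1,\dots,2^j\}$ that vanishes outside $W$ and satisfies $x(N_r[v])\le2^jr$ for all $v$ and $r\ge1$. Its \emph{value} is $2^{-j}x(V)$. A packing of level $0$ is the indicator function of a multipacking. For $b=\lceil\log_2(n/\eps)\rceil$, the function $\lfloor2^by\rfloor$ is a packing of level $b$ with value at least $y(W)-\eps$.

\begin{claim}
Let $0\le j<b$ and $\eta=\eps/(j+1)^2$. From a packing $x$ of level $j+1$, we can compute in polynomial time a packing of level $j$ whose value is at least $(1-\eta)^2$ times that of $x$.
\end{claim}
\begin{claimproof}
Independently for each $u$, round $(1-\eta)x(u)/2$ up or down to an integer $\xi(u)$ with that mean. Then $\xi\le2^j$, and $\xi$ vanishes outside $S=\{u:x(u)>0\}\subseteq W$. Call $N_r[v]$ \emph{overloaded} if $\xi(N_r[v])>2^jr$. An overloaded ball contains more than $r$ vertices of $W$, so $cD<r<n$. Setting $\xi$ to zero on all overloaded balls gives a packing of level $j$.

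Let $\mathcal B(u,r)=\{S\cap N_r[v]:v\in N_r[u]\}$. The weight that is set to zero is at most
\[
\Phi=\sum_{u\in V}\ \sum_{cD<r<n}\ \sum_{B\in\mathcal B(u,r)}\xi(u)\,(1+\eta)^{\xi(B)-2^jr}.
\]
The members of $\mathcal B(u,r)$ are subsets of $S\cap N_{2r}[u]$, which has at most $x(N_{2r}[u])\le2^{j+2}r$ elements. By Theorem~\ref{thm:sauer},
\[
|\mathcal B(u,r)|\le(e2^{j+2}r/D)^D\le(11r/D)^{D(j+1)} .
\]
Each member $B$ has $\E\xi(B)\le(1-\eta)2^jr$. Also $(j+1)^5\le300\cdot2^j$ for every integer $j\ge0$, so $\eta^22^j\ge\eps^2(j+1)/300$. We apply Lemma~\ref{lem:moment}, conditioning on $\xi(u)$, and then \eqref{eq:sum}:
\[
\E\Phi\le2\,\E\xi(V)\sum_{r>cD}\Bigl((11r/D)^De^{-\eps^2r/600}\Bigr)^{j+1}
\le2(\eps/4)^{j+1}\,\E\xi(V)\le\eta\,\E\xi(V).
\]
Therefore $\E[\xi(V)-\Phi]\ge(1-\eta)^2x(V)/2$.

The sum $\Phi$ has at most $n^3$ terms, and each is a product of functions of single variables. Since $2^j\le n/\eps$, its conditional expectations can be computed exactly in polynomial time. We fix the variables one at a time, never decreasing the conditional expectation of $\xi(V)-\Phi$. The resulting $\xi$ gives the required packing.
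\end{claimproof}

Apply the claim for $j=b-1,\dots,0$. The lemma follows, because $\prod_{j\ge0}(1-\eps/(j+1)^2)^2\ge1-\eps\pi^2/3\ge1-4\eps$.
\end{proof}

\thmscheme*

\begin{proof}
Apply Lemma~\ref{lem:structure} with $R_0=cD$, and then Lemma~\ref{lem:round}. We obtain a multipacking of size at least $(1-4\eps)(1-\eps)\MP(G)-\eps\ge(1-6\eps)\MP(G)$. Now replace $\eps$ by $\eps/6$. For an arbitrary graph, take $D=\lceil\log_2n\rceil$.
\end{proof}

\section{Polynomial-time approximation schemes on some subclasses}\label{sec:classes}

\subsection{Chordal and hyperbolic graphs}

Chordal graphs have unbounded ball dimension, so they need a different rounding argument. We use the known fact that, in a hyperbolic graph, the midpoint of a farthest pair of a set is an approximate center of that set~\cite{CDEHV}.

\thmhyp*

\begin{proof}
Choose an integer $R=O_\eps(\delta+1)$ with $R\ge2\delta/\eps$ and $88\sum_{r>R}r^2e^{-\eps^2r/2}\le\eps$. Obtain $W$ and $y$ from Lemma~\ref{lem:structure} with $R_0=R$. Select each vertex $u$ independently with probability $(1-2\eps)y(u)$. Let $X\subseteq W$ be the selected set and $\xi$ its indicator function. Call $N_r[v]$ \emph{overloaded} if $|X\cap N_r[v]|>r$. This forces $R<r<n$. Deleting from $X$ all vertices of overloaded balls leaves a multipacking.

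For each ordered pair $(a,b)$ of vertices, fix a vertex $z_{ab}$ on a shortest $a,b$-path at distance $\lfloor d(a,b)/2\rfloor$ from $a$. Let $B(a,b,r)=N_{r+2\delta}[z_{ab}]$. Suppose that $a,b$ is a farthest pair of $X\cap N_r[v]$, at distance $\rho\le2r$. For each $s\in X\cap N_r[v]$, hyperbolicity gives
\[
\rho+d(s,z_{ab})\le\rho+\lceil\rho/2\rceil+2\delta .
\]
Hence $X\cap N_r[v]\subseteq B(a,b,r)$. It follows that the number of deleted vertices is at most
\[
\Phi=\sum_{u\in V}\ \sum_{R<r<n}\ \sum_{a,b\in N_{2r}[u]}\xi(u)\xi(a)\xi(b)\,(1+\eps)^{\xi(B(a,b,r))-r}.
\]

For $r>R$, we have $\E\xi(B(a,b,r))\le(1-2\eps)(1+\eps)r\le(1-\eps)r$. By Lemma~\ref{lem:moment}, each term of $\Phi$ has expectation at most $8e^{-\eps^2r/2}\,\E[\xi(u)\xi(a)\xi(b)]$. Given $\xi(u)=1$, the variable $\xi(N_{2r}[u])$ has mean at most $2r+1$ and variance at most $2r$. Therefore
\[
\sum_{a,b\in N_{2r}[u]}\E[\xi(u)\xi(a)\xi(b)]=\E\bigl[\xi(u)\,\xi(N_{2r}[u])^2\bigr]\le11r^2\,\E\xi(u).
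\]
The choice of $R$ now gives $\E\Phi\le\eps\,\E|X|$. So $\E[|X|-\Phi]\ge(1-3\eps)y(W)\ge(1-4\eps)\MP(G)$. As in Lemma~\ref{lem:round}, conditional expectations find a set $X$ attaining this bound in polynomial time. Finally, replace $\eps$ by $\eps/4$.
\end{proof}

\subsection{Minor-free graphs}

\thmminor*

\begin{proof}
By Theorem~\ref{thm:vc}, we may run the algorithm of Theorem~\ref{thm:scheme} with $D=t$. The exponent of its running time depends on $\eps$ only through the exhaustive searches in Lemma~\ref{lem:structure}. Each search asks for a largest multipacking of $G$ inside a given set $Z$, and the size of the answer is bounded by a computable function of $\eps$ and $t$.

The set $Z$ contains a multipacking of size $p$ exactly when it has $p$ distinct vertices of which no $r+1$ lie within distance $r$ of a common vertex, for $1\le r<p$. This is a first-order sentence that depends only on $p$. By Theorem~\ref{thm:fo}, we can find the largest such $p$ in time $f(\eps)n^{O(1)}$. To find the multipacking itself, go through the vertices of $Z$ and delete each one whose deletion keeps the sentence true.
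\end{proof}

\section{Conclusion}\label{sec:conclusion}

Assuming $\mathrm{FPT}\ne\mathrm{W[1]}$, the best polynomial-time approximation ratio for multipacking is $2$. Every constant ratio greater than $1$ can be reached in quasi-polynomial time, and in polynomial time when the hyperbolicity or the ball dimension is bounded. We leave the following questions open.
\begin{enumerate}
\item The exact problem is W[2]-hard, whereas we prove only W[1]-hardness for the gap problem. Is the gap problem also W[2]-hard?
\item Our algorithms use scales as large as $\eps^{-O(\eps^{-4})}$. Can the exponents in Theorems~\ref{thm:scheme} and~\ref{thm:hyp} be made polynomial in $1/\eps$?
\item Is the exact problem NP-hard for planar graphs? This was asked in~\cite{Thesis}, and Theorem~\ref{thm:minor} does not decide it.
\end{enumerate}

\end{document}
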